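\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short proof of the converse theorem for $L$-data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of Booker's classification of the
positive $L$-data of degree less than $\frac53$. It applies to all degrees
less than $2$, so it also recovers a recent theorem of Oliver. Every degree
is treated with the same integral along the critical line, which we
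evaluate to leading order only. The degrees between $1$ and $2$ are
excluded by a brief induction, in which the operations of Kaczorowski and
Perelli on nonlinear twists appear as area-preserving maps.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{booker}, Booker proposed that an $L$-function be specified by its
explicit formula, subject to the following axioms.
\begin{definition}
An \emph{$L$-datum} $F=(f,K,m)$ consists of functions $f:\Z_{>0}\to\C$,
$K:\R_{>0}\to\C$ and $m:\C\to\R$ such that:
\begin{itemize}
\item[(A1)] $f(1)$ is real, and for all $k,\varepsilon>0$ one has
$f(n)\log^kn\ll_k1$ and
$\sum_{n\le x}|f(n)|^2\ll_\varepsilon x^\varepsilon$;
\item[(A2)] $xK(x)$ is the restriction of a Schwartz function whose value
at $0$ is real;
\item[(A3)] the set $\supp(m)$ where $m\ne0$ is a discrete subset of a
horizontal strip, $m$ is integer valued outside a finite set, and
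$\sum_{|\Re(z)|\le T}|m(z)|\ll1+T^A$ for some $A\ge0$;
\item[(A4)] if $g\in C_c^\infty(\R)$ and $h(z)=\int_\R g(x)e^{ixz}\,dx$ is
real on $\R$, then
$$
\sum_{z\in\supp(m)}m(z)h(z)=2\Re\left[\int_0^\infty K(x)(g(0)-g(x))\,dx
-\sum_{n=1}^\infty f(n)g(\log n)\right].
$$
\end{itemize}
Its \emph{degree} is $d=2\lim_{x\to0^+}xK(x)$, and its \emph{$L$-function}
is
$$
L_F(s)=\sum_{n=1}^\infty a(n)n^{-s}
=\exp\biggl(\sum_{n=2}^\infty\frac{f(n)}{\log n}n^{\frac12-s}\biggr),
\qquad\Re(s)>1.
$$
It is \emph{positive} if $m\ge0$ outside a finite set.
\end{definition}

\subsection{Main result}
The study of small degrees in the Selberg class is due to Conrey and Ghosh
\cite{cg} for $d<1$, and to Kaczorowski and Perelli for $d=1$ \cite{kp1},
for $d<\frac53$ \cite{kp53} and for $d<2$ \cite{kp2}. Soundararajan
\cite{sound} found a short argument for $d=1$. Booker
\cite[Theorem~1.7]{booker} proved the theorem below for $d<\frac53$, and
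Oliver \cite{oliver} has since excluded the whole interval $1<d<2$. Our
aim is a simpler proof.

\begin{theorem}[Converse theorem]\label{thm:converse}
A positive $L$-datum $F$ of degree $d<2$ has $d\in\{0,1\}$. If $d=0$ then
$L_F(s)=1$. If $d=1$ then $L_F(s)=L(s+iu,\chi)$ for some $u\in\R$ and some
primitive Dirichlet character $\chi$.
\end{theorem}

Here is the idea. To a curve in the $(x,t)$-plane we attach an integral
that tests the $L$-function, at height $2\pi t$ on the critical line, for
the frequency $\log x$. The curve $x=1$ gives a large integral, because
$a(1)=1$. The size of the integral is unchanged by an involution close to
$(x,t)\mapsto(qt^d/x,t)$, because of the functional equation, and by the
shear $(x,t)\mapsto(x,t+x)$, because the Dirichlet series is indexed by
integers. For $1<d<2$ these two moves carry $x=1$ to a curve whose integral
is small for trivial reasons.

\subsection{Concluding remarks}
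We record what is borrowed and where the savings lie.
\begin{remarks}\hspace{1mm}
\begin{enumerate}
\item Our integral generalizes the one in \cite{sound}, and
\S\ref{sec:one} is essentially Soundararajan's argument. The two moves are
the duality and shift of nonlinear twists from \cite{kp2}, and the dual of
the curve $x=1$ is the standard twist of \cite{kp6}. The scheme of repeated
conjugation, with its recursion $\lambda\mapsto d\lambda-1$ and a free
integer in the last step, comes from \cite{kp2} and
\cite[Lemma~2.2]{oliver}. Balasubramanian and Raghunathan \cite{br} have
proposed a different route from Soundararajan's integral to the range
$1<d<2$, by mean squares, for archimedean factors that are quotients of
$\Gamma$-functions.
\item The proof in \cite{booker} develops asymptotic formulas for the
derivatives of $\sum a(n)e^{2\pi inz}$, transforms the result by stationary
phase, and then compares upper and lower bounds for a twisted mean square.
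The proof in \cite{oliver} derives a transformation formula by stationary
phase in two variables, to arbitrary order, and then follows the leading
term of every intermediate phase through a recursively defined word in the
two moves. Here duality is an exact one-line identity, stationary phase is
used once, in one variable and to leading order, and no word is ever
expanded. The last point is the main new observation: a conjugate of a
shear is a Hamiltonian flow, and its Hamiltonian is found by substitution
(Lemma~\ref{lem:step}).
\item We assume no result about $L$-data or the Selberg class.
Section~\ref{sec:basic} proves the small part that we need of
\cite[Proposition~2.1 and Theorem~1.6]{booker}. It follows Booker in
inverting the explicit formula and in applying (A1) to integers with
bounded prime factors, and, like \cite{oliver}, it truncates the
archimedean factor. The theorem of Saias and Weingartner \cite{sw}, which
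\cite{booker} uses in degree $1$, is replaced by Lemma~\ref{lem:periodic}.
The device of twisting by a multiplicative function, used in that lemma,
goes back to Bohr and to Davenport and Heilbronn \cite{dh}.
\end{enumerate}
\end{remarks}

\section{Basic properties}\label{sec:basic}
Fix a positive $L$-datum $F$ of degree $d<2$, and write $L=L_F$ and
$e(x)=e^{2\pi ix}$. By (A1) and the Cauchy--Schwarz inequality, the series
for $\log L(s)$ converges absolutely for $\Re(s)>1$. Hence so does the
series for $L(s)$, and
\begin{equation}\label{eq:trivial}
\sum_{n\le X}|a(n)|\ll_\varepsilon X^{1+\varepsilon}.
\end{equation}
Apart from this bound, the axioms enter only through the next two
propositions.

\begin{proposition}[Functional equation]\label{prop:fe}
There are a continuous function $Z(t)$, defined for large $t>0$, and a
function $\theta:\R_{>0}\to\R$ such that
\begin{itemize}
\item[(i)] $\theta'(t)=\log(qt^d)+b_1t^{-1}+\dots+b_7t^{-7}$ for some $q>0$
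and $b_j\in\R$;
\item[(ii)] $\overline{Z(t)}=e(\theta(t))Z(t)$;
\item[(iii)] $Z(t)=\sum_{n\ge1}a(n)n^{-1/2}e(-t\log n)\exp(-n/T^6)+O(1/T)$
for large $t\asymp T$.
\end{itemize}
\end{proposition}

\begin{proposition}[Recognition]\label{prop:rec}
If $a(n)=0$ for all large $n$, then $d=0$ and $L(s)=1$. If $a(n)n^{iu}$ is
periodic for some $u\in\R$, then $L(s)=L(s+iu,\chi)$ for a primitive
character $\chi$.
\end{proposition}

\subsection{Lemmas}
For $\Re(s)\ge0$ and $\Re(s)>\frac12$ respectively, put
$$
\psi(s)=\int_0^\infty K(x)(1-e^{-sx})\,dx-f(1),\qquad
D(s)=\psi(s)-\sum_{n=2}^\infty\frac{f(n)}{n^s}
=\psi(s)+\frac{L'}{L}(\tfrac12+s).
$$
Repeated integration by parts expands
$\psi'(s)=\int_0^\infty xK(x)e^{-sx}\,dx$ in powers of $1/s$, beginning
with $d/(2s)$. Integrating the expansion, we get
\begin{equation}\label{eq:psi}
\psi(s)=\psi_0(s)+O(|s|^{-8}),\qquad
\psi_0(s)=\frac d2\log s+c_0+c_1s^{-1}+\dots+c_7s^{-7},
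\end{equation}
for $\Re(s)\ge0$ and $|s|\ge1$, with constants $c_j\in\C$.

\begin{lemma}\label{lem:D}
There are $s_0\in\R$, $k\in\Z_{>0}$ and a polynomial $p$ such that
\begin{equation}\label{eq:D}
D(s)=p(s)+\sum_{z\in\supp(m)}\frac{m(z)}{s-iz}
\left(\frac{s-s_0}{iz-s_0}\right)^k.
\end{equation}
This continues $D$ meromorphically to $\C$, and
$D(s)=-\overline{D(-\bar s)}$.
\end{lemma}
\begin{proof}
Put $D^*(s)=-\overline{D(-\bar s)}$ for $\Re(s)<-\frac12$. Choose $c>1$
with $|\Im(z)|<c$ on $\supp(m)$, put $s_0=-c-1$, and take $k>A+3$. Note
that $D(s)\ll\log(2+|s|)$ for $\Re(s)\ge c$. In terms of
$G(u)=\int_\R g(x)e^{ux}\,dx$, Fourier inversion turns (A4) into
\begin{equation}\label{eq:A4}
\sum_zm(z)G(iz)=\frac1{2\pi i}\int_{\Re(u)=c}D(u)G(u)\,du
-\frac1{2\pi i}\int_{\Re(u)=-c}D^*(u)G(u)\,du.
\end{equation}
The test functions in (A4) span $C_c^\infty(\R)$ over $\C$, so
\eqref{eq:A4} holds for all $g\in C_c^\infty(\R)$. Both sides are
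continuous for the norm $\sum_{j<k}\int_\R|g^{(j)}(x)|e^{c|x|}\,dx$, which
controls $(1+|u|)^{k-1}G(u)$ on the strip $|\Re(u)|\le c$. By truncating
and smoothing $g$, we may therefore take for $G$ any rational function that
is $O((1+|u|)^{-k-1})$ on this strip. We take
$$
G(u)=\frac1{s-u}\left(\frac{s-s_0}{u-s_0}\right)^k,
\qquad|\Re(s)|>c,\quad s\ne s_0,
$$
and close the first contour to the right and the second to the left. The
pole at $u=s_0$ contributes $-p(s)$, where $p$ is the Taylor polynomial of
$D^*$ at $s_0$ of order $k-1$. The pole at $u=s$ contributes $D(s)$ if
$\Re(s)>c$, and $D^*(s)$ if $\Re(s)<-c$. So the right-hand side of
\eqref{eq:D}, which is meromorphic by (A3), continues both $D$ and $D^*$.
\end{proof}

We write $k\mid q^\infty$ if every prime factor of $k$ divides $q$.
\begin{lemma}\label{lem:periodic}
Let $A(n)$ have period $q\in\Z_{>0}$, and suppose that
$\sum_{n\ge1}A(n)n^{-s}=\exp\sum_{n\ge2}B(n)n^{-s}$, both series
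converging absolutely for $\Re(s)>1$. Then
$\sum A(n)n^{-s}=P(s)L(s,\chi)$, where $\chi$ is a character modulo $q$ and
$P$ is a Dirichlet series supported on the integers $k\mid q^\infty$.
\end{lemma}
\begin{proof}
For $k\mid q^\infty$ and $(n,q)=1$ write
$A(kn)=\sum_{\chi\bmod q}c_\chi(k)\chi(n)$, and put
$P_\chi(s)=\sum_{k\mid q^\infty}c_\chi(k)k^{-s}$. Then
$\sum A(n)n^{-s}=\sum_\chi P_\chi(s)L(s,\chi)$.

Fix $s$ with $\Re(s)>1$ and a character $\chi_1$ modulo $q$. For
$1<\sigma<2$ and $|z|<\ell=\log\frac1{\sigma-1}$, let $\omega$ be
completely multiplicative, with $\omega(p)=p^{-s}$ for $p\mid q$ and
$\omega(p)=z\ell^{-1}\overline{\chi_1(p)}p^{-\sigma}$ for $p\nmid q$. By
absolute convergence,
$$
\sum_\chi P_\chi(s)\prod_{p\nmid q}\frac1{1-\chi(p)\omega(p)}
=\sum_nA(n)\omega(n)=\exp\sum_nB(n)\omega(n)\ne0.
$$
Taking $z=0$ shows that $S=\sum_\chi P_\chi(s)$ is non-zero. Now let
$\sigma\to1^+$. By Dirichlet's theorem,
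$\ell^{-1}\sum_p\chi(p)\overline{\chi_1(p)}p^{-\sigma}$ tends to $1$ if
$\chi=\chi_1$ and to $0$ otherwise. So the left-hand side tends to
$S+P_{\chi_1}(s)(e^z-1)$, locally uniformly for $z\in\C$. This limit has no
zeros, by Hurwitz's theorem, whence $P_{\chi_1}(s)\in\{0,S\}$. As $\chi_1$
was arbitrary, exactly one $P_\chi(s)$ is non-zero. Thus
$P_\chi P_{\chi'}$ vanishes identically for $\chi\ne\chi'$, and by
analyticity so do all but one of the $P_\chi$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fe}}
The term of \eqref{eq:D} indexed by $z$ is $m(z)$ times the logarithmic
derivative of the Weierstrass factor $E_k\bigl(\frac{s-s_0}{iz-s_0}\bigr)$.
By positivity and (A3), all but finitely many of these $m(z)$ are positive
integers. Hence $D$ differs by a rational function from the logarithmic
derivative of an entire function of finite order. On a suitable half-plane
$\Im(s)\ge t_0\ge1$ we therefore have $D=\Lambda'/\Lambda$, with $\Lambda$
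holomorphic and of finite order. By Lemma~\ref{lem:D},
$\overline{\Lambda(-\bar s)}/\Lambda(s)$ is constant. It has modulus $1$ on
the imaginary axis, so we can scale $\Lambda$ to get
$\Lambda(s)=\overline{\Lambda(-\bar s)}$.

Let $\Psi$ be a primitive of $\psi_0$ on the upper half-plane, and put
$M=e^{-\Psi}\Lambda$. By \eqref{eq:psi}, the constant of integration can be
chosen so that
\begin{equation}\label{eq:M}
M(s)=L(\tfrac12+s)+O(|s|^{-7})\qquad\text{for }\Re(s)=1,\ \Im(s)\ge t_0.
\end{equation}
The symmetry of $\Lambda$ gives
$|M(-1+it)|=|M(1+it)|\exp\int_{-1}^1\Re\psi_0(\sigma+it)\,d\sigma\ll t^d$.
By the Phragm\'en--Lindel\"of principle, $M(s)\ll|s|^2$ for
$|\Re(s)|\le1$, $\Im(s)\ge t_0$.

Set $Z(t)=M(2\pi it)$ and $\theta(t)=\frac1\pi\Im\Psi(2\pi it)$. Then
$\theta'(t)=2\Re\psi_0(2\pi it)$, which gives (i), and (ii) says that
$\Lambda(2\pi it)$ is real. The sum in (iii) equals
$$
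\frac1{2\pi i}\int_{\Re(s)=1}L(\tfrac12+2\pi it+s)\Gamma(s)T^{6s}\,ds.
$$
We restrict to $|\Im(s)|\le t$, insert \eqref{eq:M} at a cost of
$O(T^{6-7})$, and move the contour to $\Re(s)=-\frac12$, where the integral
is $O(T^{2-3})$. The discarded tails and the horizontal segments are
exponentially small, and the residue at $0$ is $Z(t)$. This proves (iii).

\subsection{Proof of Proposition~\ref{prop:rec}}
In the first case put $L_0=1$ and $d_0=0$. In the second, apply
Lemma~\ref{lem:periodic} to $a(n)n^{iu}$, let $\chi$ be the primitive
character inducing the one found there, and put $L_0(s)=L(s+iu,\chi)$ and
$d_0=1$. In either case $L/L_0$ is a Dirichlet series involving only
finitely many primes, say $j$ of them, and so is its logarithm. Thus
$$
D(s)=\psi(s)+\frac{L_0'}{L_0}(\tfrac12+s)-\sum_{n=2}^\infty r(n)n^{-s},
$$
where $r(n)\ne0$ for only $O(\log^jX)$ integers $n\le X$. By (A1),
$r(n)\ll(\log n)^{-j-2}$, so $\sum|r(n)|<\infty$ and the identity extends
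to $\Re(s)\ge0$, away from poles.

Let $t\to\infty$, avoiding a discrete set. We have $\Re D(it)=0$ by
Lemma~\ref{lem:D}, and
$\Re\frac{L_0'}{L_0}(\frac12+it)=-\frac{d_0}2\log t+\mathrm{const}+o(1)$ by
the classical functional equation. With \eqref{eq:psi}, this gives
$$
\Re\sum_{n=2}^\infty r(n)n^{-it}=\frac{d-d_0}2\log t+\mathrm{const}+o(1).
$$
The left-hand side is bounded, so $d=d_0$. Taking the mean value against
$n^{it}$ now gives $r(n)=0$ for each $n\ge2$, so $L=L_0$.

\section{Proof of Theorem~\ref{thm:converse}}
We say that a family of functions converges \emph{smoothly} on an open set
if every compact subset eventually lies in the domain, and the functions
and all their derivatives converge uniformly there. A smooth positive
function $x(\tau)$, defined for large $\tau$, has \emph{exponent} $\alpha$
if $R^{-\alpha}x(Rv)\to cv^\alpha$ smoothly on $v>0$ as $R\to\infty$, for
some $c>0$. For instance, $Q(t)=\exp\theta'(t)\sim qt^d$ has exponent $d$.

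A \emph{curve} is a pair $C=(x(\tau),t(\tau))$ of functions with exponents
$(\alpha,\beta)$, where $\beta\ge1$. Its \emph{dual} $C^*=(Q(t)/x,t)$ is a
curve with exponents $(d\beta-\alpha,\beta)$. Fix a real
$w\in C_c^\infty((1,2))$ with $\int w=1$, and for large $R$ put
$$
I(C)=\frac1R\int Z(t(\tau))\,e(\phi(\tau))\sqrt{t'(\tau)}\,
w(\tau/R)\,d\tau,\qquad\text{where }\phi'=t'\log x.
$$
The choice of the primitive $\phi$ does not affect $|I(C)|$. We keep curves
fixed and let $R\to\infty$, and we write $C\approx C'$ if
$|I(C)|-|I(C')|\to0$. By Proposition~\ref{prop:fe}(ii), if we use the
primitive $\theta(t)-\phi$ for $C^*$ then
\begin{equation}\label{eq:dual}
I(C^*)=\overline{I(C)},\qquad\text{so that}\qquad C^*\approx C.
\end{equation}
We set $a(\xi)=0$ for $\xi\notin\Z_{>0}$.

\begin{lemma}\label{lem:I}
Let $C=(x,t)$ be a curve with exponents $(\alpha,\beta)$.
\begin{itemize}
\item[(i)] If $C=(\xi,\tau)$ for a constant $\xi>0$, and
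$\phi=\tau\log\xi$, then $I(C)\to a(\xi)/\sqrt\xi$.
\item[(ii)] If $x(\tau)$ has a finite limit that is not a positive integer,
then $I(C)\to0$.
\item[(iii)] If $0<\alpha<2$, and $\tau_n$ is the large solution of
$x(\tau_n)=n$ for large $n$, then
$$
I(C)=\frac{e(\frac18)}R\sum_na(n)\,
e\bigl(\phi(\tau_n)-t(\tau_n)\log n\bigr)
\frac{w(\tau_n/R)}{\sqrt{x'(\tau_n)}}+o(1).
$$
\end{itemize}
\end{lemma}
\begin{proof}
Put $T=R^\beta\ge R$. By Proposition~\ref{prop:fe}(iii),
$$
I(C)=\sum_{n=1}^\infty\frac{a(n)}{\sqrt n}\exp(-n/T^6)J_n+o(1),\qquad
J_n=\int e(Tp_n(v))W(v)\,dv,
$$
where $Tp_n(v)=\phi(Rv)-t(Rv)\log n$ and $W(v)=\sqrt{t'(Rv)}\,w(v)$. The
function $W$ and each of its derivatives are $O(\sqrt{T/R})$. Further,
$$
p_n'(v)=\frac{Rt'(Rv)}T\cdot\log\frac{x(Rv)}n,
$$
where the first factor converges smoothly to a positive function, and the
derivative of the second is independent of $n$ and converges smoothly to
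$\alpha/v$.

Fix $\delta>0$. If $|\log(x(Rv)/n)|\ge\delta$ on $[1,2]$, then $1/p_n'$ and
its derivatives are bounded there, uniformly in $n$, and repeated
integration by parts gives $J_n\ll T^{-7}$. Since
$\sum|a(n)|n^{-1/2}\exp(-n/T^6)\ll T^6$, such $n$ contribute $o(1)$ in
total. For small $\delta$ this covers every $n$ in case (ii). In case (i)
it covers every $n\ne\xi$, while $J_n=1$ if $n=\xi$.

In case (iii) it covers every $n$ outside $[x(R/2),x(3R)]$. For the other
$n$, put $v_n=\tau_n/R$. On $[\frac14,4]$ the derivatives of $p_n$ are
uniformly bounded and $|p_n'(v)|\asymp|v-v_n|$; also $p_n''(v_n)>0$. Under
these conditions the stationary phase formula
\cite[Theorem~7.7.5, with $k=1$]{hormander} states that, uniformly,
$$
J_n=\frac{e(\frac18+Tp_n(v_n))W(v_n)}{\sqrt{Tp_n''(v_n)}}
+O\bigl(T^{-1}\|W\|_{C^2}\bigr).
$$
Here $Tp_n''(v_n)=R^2t'(\tau_n)x'(\tau_n)/n$, which gives the stated main
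term. The error is $O(1/R)$, and by \eqref{eq:trivial} it contributes
$O(R^{\alpha/2-1+\varepsilon})=o(1)$. Finally, the factor
$\exp(-n/T^6)=1+O(R^{-4})$ may be dropped.
\end{proof}

We draw two consequences from (iii). Since $x'(\tau_n)\asymp R^{\alpha-1}$,
the main term is $O(R^{(\alpha-1)/2+\varepsilon})$ by \eqref{eq:trivial},
so
\begin{equation}\label{eq:short}
I(C)\to0\qquad\text{if }0<\alpha<1.
\end{equation}
Next, replacing $t$ by $t+kx$ adds $k(x\log x-x)$ to $\phi$, and so changes
the $n$th phase by $-kn$. Hence
\begin{equation}\label{eq:shear}
(x,t+kx)\approx(x,t)\qquad
\text{if $0<\alpha<2$, $k\in\Z$ and both pairs are curves.}
\end{equation}
On the other hand, by (i), \eqref{eq:dual} and $a(1)=1$,
\begin{equation}\label{eq:C0}
|I(C_0)|\to1,\qquad\text{where }C_0=(1,\tau)^*=(Q(\tau),\tau).
\end{equation}

\subsection{Degree $<1$}
The curve $C_0$ has exponents $(d,1)$, so \eqref{eq:short} and
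\eqref{eq:C0} rule out $0<d<1$. If $d\le0$, then the first coordinate of
$(n,\tau)^*$ tends to $q/n$ or to $0$. By \eqref{eq:dual} and
Lemma~\ref{lem:I}(i) and (ii), $a(n)=0$ for $n>q$, and
Proposition~\ref{prop:rec} gives $d=0$ and $L(s)=1$.

\subsection{Degree $1$}\label{sec:one}
Here $\theta(\tau)=\tau\log(q\tau)-\tau+b_1\log\tau+\theta_0+O(1/\tau)$ for
a constant $\theta_0$. Fix $\xi>0$ and apply Lemma~\ref{lem:I}(iii) to
$(\xi,\tau)^*$, for which $x=Q(\tau)/\xi$ and
$\phi=\theta(\tau)-\tau\log\xi$. For $n\asymp R$ we have
$\tau_n=\xi n/q+O(1)$, $x'(\tau_n)=q/\xi+O(1/R)$ and
$$
\phi(\tau_n)-\tau_n\log n
=-\frac{\xi n}q+b_1\log\frac{\xi n}q+\theta_0+O(1/R).
$$
By \eqref{eq:trivial} the error terms contribute $o(1)$. Taking $R=\xi X/q$
and using \eqref{eq:dual} and Lemma~\ref{lem:I}(i), we obtain
$$
\overline{a(\xi)e(b_1\log\xi)}=\sqrt q\,e(\tfrac18+\theta_0)
\lim_{X\to\infty}\frac1X\sum_na(n)\,
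e\!\left(b_1\log\frac nq-\frac{\xi n}q\right)w\!\left(\frac nX\right).
$$
The right-hand side has period $q$ in $\xi$. In particular $a(1+q)\ne0$, so
$q$ is an integer, and $a(n)n^{2\pi ib_1}$ is periodic.
Proposition~\ref{prop:rec} finishes this case.

\subsection{Degree $>1$}
Suppose that $1<d<2$. For a smooth real function $H$ on an open subset of
$\{(x,t):x>0,\ t\in\R\}$, let $\Phi_H^k$ be the time-$k$ map, where
defined, of the system
\begin{equation}\label{eq:ham}
\dot t=x\,\partial_xH,\qquad\dot x=-x\,\partial_tH.
\end{equation}
Two examples matter. The map $\Phi_x^k$ is the shear
$(x,t)\mapsto(x,t+kx)$. For $y=Q(t)/x$, defined when $t>0$, we have
$\dot y=0$ and $\dot t=-y$, so $\Phi_y^k$ is the shear
$(y,t)\mapsto(y,t-ky)$ in the dual coordinates.

In the coordinates $(t,\log x)$, the vector field \eqref{eq:ham} is
$J\nabla H$, where
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. It has
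divergence zero, so $\Phi=\Phi_H^1$ preserves area, i.e.\ its Jacobian
matrix $N$ satisfies $NJN^{\mathsf T}=J$. By the chain rule, $\Phi$
therefore takes the trajectories of $y\circ\Phi$ to those of $y$:
\begin{equation}\label{eq:conj}
\Phi\circ\Phi^k_{y\circ\Phi}=\Phi_y^k\circ\Phi
\qquad\text{wherever }\Phi^k_{y\circ\Phi}\text{ is defined.}
\end{equation}

Let $\frac1d\le\lambda\le1$. We say that $H$ has \emph{type} $\lambda$ if,
for some $c>0$,
$$
X^{-\lambda}H(Xx,X^\lambda t)\to cx^\lambda
\qquad\text{smoothly on }x>0,\ t\in\R,\text{ as }X\to\infty.
$$
The flow of the left-hand side is the flow of $H$, read in the rescaled
coordinates $(x/X,t/X^\lambda)$. Since flows depend smoothly on their
vector fields, $\Phi_H^k$ converges smoothly in these coordinates to the
time-$k$ map of $cx^\lambda$, namely
\begin{equation}\label{eq:limit}
(x,t)\mapsto(x,t+kc\lambda x^\lambda).
\end{equation}
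Let $\CC_\lambda$ be the set of curves with exponents $(d,\beta)$, where
$1\le\beta\le d\lambda$. It contains $C_0$. Taking $X=R^d$, we see from
\eqref{eq:limit} that if $C\in\CC_\lambda$ and $k\ge1$, then $\Phi_H^kC$ is
a curve with exponents $(d,d\lambda)$.

Call $\lambda\in[\frac1d,1]$ \emph{good} if there is an $H$ of type
$\lambda$ such that $\Phi_H^kC\approx C$ for all $C\in\CC_\lambda$ and
$k\in\Z_{>0}$. By \eqref{eq:shear}, $\lambda=1$ is good, with $H=x$.

\begin{lemma}\label{lem:step}
If $\lambda>\frac1d$ is good, then $\mu=d\lambda-1$ is at least $\frac1d$
and is good.
\end{lemma}
\begin{proof}
Note that $0<\mu\le\lambda-(2-d)$. Let $H$ witness that $\lambda$ is good,
and put $\Phi=\Phi_H^1$. For every $C\in\CC_\lambda$,
\begin{equation}\label{eq:step}
(\Phi C)^*\approx C,\qquad\text{and $(\Phi C)^*$ has exponents
$(d\mu,d\lambda)$.}
\end{equation}
Taking $C=C_0$, we get $d\mu\ge1$ from \eqref{eq:short} and \eqref{eq:C0}.

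Put $G=y\circ\Phi$. By \eqref{eq:limit},
$X^{-\mu}G(Xx,X^\lambda t)\to q(t+c\lambda x^\lambda)^d/x$ smoothly on
$t>-c\lambda x^\lambda$. Replacing $t$ by $X^{\mu-\lambda}t$, which tends
to $0$, we find that $X^{-\mu}G(Xx,X^\mu t)\to q(c\lambda)^dx^\mu$
smoothly. So $G$ has type $\mu$.

Now let $C\in\CC_\mu$, $k\in\Z_{>0}$ and $C'=\Phi_G^kC$. Both curves lie in
$\CC_\mu\subseteq\CC_\lambda$. By \eqref{eq:conj},
$\Phi C'=\Phi_y^k\Phi C$; that is, if $(\Phi C)^*=(y,t)$ then
$(\Phi C')^*=(y,t-ky)$. Hence, by \eqref{eq:step} and \eqref{eq:shear},
$C'\approx(\Phi C')^*\approx(\Phi C)^*\approx C$.
\end{proof}

We start from $\lambda=1$ and apply the lemma for as long as
$\lambda>\frac1d$. Each step lowers $\lambda$ by at least $2-d$, so the
process stops, and therefore $\frac1d$ is good. Let $H$ witness this. By
\eqref{eq:limit}, the curve $\Phi_H^kC_0$ has $x\sim q\tau^d$ and
$t\sim(1+\kappa k)\tau$, where $\kappa=cq^{1/d}/d>0$. So the first
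coordinate of its dual tends to $(1+\kappa k)^d$. Since
$(\Phi_H^kC_0)^*\approx C_0$, it follows from \eqref{eq:C0} and
Lemma~\ref{lem:I}(ii) that $(1+\kappa k)^d$ is an integer for every
$k\in\Z_{>0}$. But for $1<d<2$ the second differences of this sequence are
positive and tend to $0$. This contradiction completes the proof of
Theorem~\ref{thm:converse}.

\end{document}
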